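\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\iso}{\simeq}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

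\begin{document}

\title{Categorical Torelli for hypersurfaces via the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of D.~Pirozhkov, a smooth Fano hypersurface of degree $d$ and dimension $n$, where $d>3$ or $d=3$ and $n>3$, can be recovered from its Kuznetsov component and the rotation functor, both taken with their dg-enhancements. We give a short proof that uses neither Hochschild cohomology nor the Jacobian ring. The rotation functor singles out one object, up to shifts and rotations, and the iterated universal extensions of this object yield the homogeneous coordinate ring. The argument needs only the triangulated structure, covers all $d \geq 3$, and produces an isomorphism over the ground field.
\end{abstract}

\maketitle

\section{Introduction}

A.~Bondal and D.~Orlov \cite{BO} recover a Fano variety from its derived category in two steps. They first recognize some special objects, and then read off a homogeneous coordinate ring from the morphisms between them. The purpose of this note is to show that the same two steps prove the categorical Torelli theorem for hypersurfaces.

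Let $K$ be a field of characteristic zero and let $X \subset \P(V) = \P^{n+1}_K$ be a smooth hypersurface of degree $d < n+2$. Its \emph{Kuznetsov component} is the subcategory
\[
  \mA_X = \langle \O_X, \O_X(1), \ldots, \O_X(n-d+1) \rangle^\perp \subset \Dbcoh(X).
\]
The \emph{rotation functor} $\Phi_X \colon \mA_X \to \mA_X$ is the twist by $\O_X(1)$ followed by the left adjoint of the inclusion of $\mA_X$. The following theorem is due to D.~Huybrechts and J.~Rennemo \cite{HR} when $d$ divides $n+2$, and to D.~Pirozhkov in general.

\begin{theorem}[{\cite[Th.~1.2]{Pir}}]
  \label{thm:known}
  If $d > 3$, or if $d = 3$ and $n > 3$, then the dg-category $\mA_X$ equipped with the dg-endofunctor $\Phi_X$ determines the isomorphism class of $X$.
\end{theorem}

All proofs of this theorem known to me extract the Jacobian ideal of $X$ from the dg-natural transformations $\id \to \Phi_X^i$, and then apply the Mather--Yau theorem \cite[Prop.~1.1]{Don}. In \cite{Pir} the first step relies on computations with Fourier--Mukai kernels, on the compatibility of the Hochschild--Kostant--Rosenberg isomorphism with module structures, and on Griffiths' description of the Hodge structure. X.~Lin and S.~Zhang \cite{LZ1} found a shorter proof, which includes all cubics and is the closest predecessor of this note. They pass to graded matrix factorizations by the dg-version of Orlov's equivalence, and then use the computation of the extended Hochschild cohomology of that category, with its product, by M.~Ballard, D.~Favero and L.~Katzarkov \cite[Th.~5.39]{BFK}. This method is extended to weighted hypersurfaces in \cite{Lin}.

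We also begin with Orlov's equivalence, but only in its original triangulated form. The rest of our argument is basic homological algebra of graded modules, and it gives a stronger statement.

\begin{theorem}[{= Theorem~\ref{thm:main}}]
  \label{thm:main intro}
  Let $X$ and $X'$ be smooth Fano hypersurfaces over $K$, each of degree at least $3$. If there is an exact equivalence $F \colon \mA_X \to \mA_{X'}$ with $F \circ \Phi_X \iso \Phi_{X'} \circ F$, then $X$ and $X'$ are projectively equivalent over $K$.
\end{theorem}

Theorem~\ref{thm:known} follows by passing to homotopy categories.

\begin{remark}
  The Jacobian ideal determines $X$ only over the algebraic closure of $K$. For example, the two real quartics $x_0^4 + \dots + x_3^4 \pm x_4^4 = 0$ have the same Jacobian ideal, and only one of them has real points. Our proof recovers the coordinate ring itself, so it distinguishes such forms.
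\end{remark}

Here is the idea. Orlov's equivalence identifies $\mA_X$ with the graded singularity category of the coordinate ring $R$ of $X$, and $\Phi_X$ with the grading twist $(1)$. Let $k$ be the residue field of $R$. For $d > 3$ there are no nonzero morphisms $k \to k(1)$, for degree reasons. The object $F(k)$ has the same property, so it is annihilated by all linear forms. This forces $F(k)$ to be the residue field again, up to a twist and a shift. For cubics the same conclusion requires one more computation, with syzygies. Finally, the quotients $R/R_{\geq j}$ are built from $k$ by universal extensions, so $F$ preserves them too, and they remember the multiplication in~$R$.

Several ingredients are borrowed. The observation that an object annihilated by a sequence of elements splits off its Koszul complex is a standard tool for generating singularity categories; see, e.g., \cite{ET}. That the residue field, with its $A_\infty$-structure, remembers the equation is a known instance of Koszul duality \cite{Dyc}. We replace the $A_\infty$-structure by iterated universal extensions, as is done in noncommutative deformation theory \cite{Kaw}. What I have not found in the literature is that the functor $(1)$ suffices to recognize~$k$.

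For cubic fourfolds there is another proof of Theorem~\ref{thm:known} through special objects, based on stability conditions \cite[Appendix]{BLMS}. It is also known by now that over $\mathbb{C}$ the dg-category $\mA_X$ alone determines $X$ if $d \geq 3$ does not divide $n+2$, or if $d$ is large \cite{LRZ, LZ2}. Those results are harder, and we only touch on them in Corollary~\ref{cor:coprime}.

\textbf{Structure of the paper}. Section~\ref{sec:singularity} translates the problem into the language of graded modules. Section~\ref{sec:residue} characterizes the residue field. Section~\ref{sec:ring} recovers the coordinate ring and completes the proof of Theorem~\ref{thm:main intro}.

\textbf{Notation}. Categories and functors are $K$-linear. We assume $3 \leq d < n+2$ throughout and put $a = n+2-d$, so that $\omega_X \iso \O_X(-a)$. We write $S = \mathrm{Sym}\, V^\vee$ and $R = S/(f)$, where $f$ is the equation of $X$, and we denote by $k$ the $R$-module $R/R_{\geq 1}$. Modules are graded and finitely generated, with $M(i)_j = M_{i+j}$. The symbols $\Hom$ and $\Ext$ refer to maps of degree zero. A prime marks the corresponding objects for $X'$.

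\section{Kuznetsov components and singularity categories}
\label{sec:singularity}

\begin{definition}
  The \emph{graded singularity category} $\mD$ is the quotient of the bounded derived category of graded $R$-modules by the subcategory of perfect complexes.
\end{definition}

The ring $R$ is Gorenstein of dimension $n+1$. We use three standard facts, which go back to Buchweitz \cite{Buc} and Eisenbud \cite{Eis}.
\begin{itemize}
\item[(a)] Every object of $\mD$ is isomorphic to a shift of a maximal Cohen--Macaulay module, namely of a high syzygy \cite[Lem.~1.10]{Orl}.
\item[(b)] For modules $M, N$ and $i > n+1$ the map $\Ext^i_R(M, N) \to \Hom_\mD(M, N[i])$ is bijective (apply \cite[Prop.~1.11]{Orl} to the $i$-th syzygy of $M$).
\item[(c)] The complex of bimodules $R \Lotimes_S R$ has cohomology $R$ in degree $0$ and $R(-d)$ in degree $-1$. Hence in the derived category there is a functorial triangle
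\begin{equation}
  \label{eq:periodicity}
  M(-d)[1] \to R \Lotimes_S M \to M \xrightarrow{\ \chi\ } M(-d)[2].
\end{equation}
Its second term is perfect, so $\chi$ is an isomorphism of functors $\id \iso (-d)[2]$ on $\mD$.
\end{itemize}

For $E \in \Dbcoh(X)$ consider the complex of $R$-modules $\Gamma_{\geq i}(E) = \bigoplus_{j \geq i} \RGamma(X, E(j))$.

\begin{theorem}[{\cite[Th.~2.5(i) and its proof]{Orl}}]
  \label{thm:orlov}
  The functor $\Gamma_{\geq 1}$ induces an exact equivalence from the subcategory ${}^\perp\langle \O_X(-a), \ldots, \O_X(-1) \rangle \subset \Dbcoh(X)$ to $\mD$.
\end{theorem}

By Serre duality this subcategory is $\mA_X$. The next lemma is also known \cite[Sec.~5]{KMV}, \cite[Th.~6.13]{BFK}, but the version we need is quick to prove.

\begin{lemma}
  \label{lem:rotation}
  The equivalence $\Gamma_{\geq 1} \colon \mA_X \to \mD$ takes $\Phi_X$ to the twist $(1)$.
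\end{lemma}

\begin{proof}
  Let $E \in \mA_X$. Both $\O_X$ and $E(1)$ are right orthogonal to $\O_X(1), \ldots, \O_X(a-1)$. So the cone of the evaluation map $\RGamma(X, E(1)) \otimes \O_X \to E(1)$ lies in $\mA_X$, and hence it is $\Phi_X E$. Since $X$ is Fano, $\Gamma_{\geq 0}(\O_X) = R$, which is zero in $\mD$. Also $\RGamma(X, \Phi_X E) = 0$. Therefore both natural maps
  \[
    \Gamma_{\geq 1}(E)(1) = \Gamma_{\geq 0}(E(1)) \longrightarrow \Gamma_{\geq 0}(\Phi_X E) \longleftarrow \Gamma_{\geq 1}(\Phi_X E)
  \]
  are isomorphisms in $\mD$.
\end{proof}

Recall that a module $M$ is \emph{$m$-regular} if $\Tor_p^S(M, k)$ lies in degrees $\leq m+p$ for every $p$. The Koszul resolution shows that a quotient of $S$ by linear forms, such as $k$, is $0$-regular. By induction on the length, a finite-dimensional module lying in degrees $\leq m$ is $m$-regular. One estimate computes all the morphism spaces that we need.

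\begin{lemma}
  \label{lem:comparison}
  Let $M$ be an $m$-regular $R$-module and let $N$ be an $R$-module lying in degrees $\geq j$. If $i + m < j + d - 2$, then the map $\Ext^i_R(M, N) \to \Hom_\mD(M, N[i])$ is bijective. In particular, $\End_\mD(k) = K$, and $\Hom_\mD(k, k(1)) = 0$ if $d > 3$.
\end{lemma}

\begin{proof}
  The triangle \eqref{eq:periodicity} gives an exact sequence
  \[
    \Ext_S^{i+1}(M, N(-d)) \to \Ext^i_R(M, N) \xrightarrow{\ \chi\ } \Ext_R^{i+2}(M, N(-d)) \to \Ext_S^{i+2}(M, N(-d)).
  \]
  For $p \leq i+2$ the $p$-th term of the minimal free $S$-resolution of $M$ is generated in degrees at most $m+i+2 < j+d$, where $N(-d)$ vanishes. So the outer terms are zero and $\chi$ is bijective. As $\chi$ is also invertible in $\mD$, we may replace $(N, i, j)$ by $(N(-d), i+2, j+d)$. This preserves the inequality. After finitely many such steps $i > n+1$, and (b) applies.
\end{proof}

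\section{The residue field}
\label{sec:residue}

In this section we describe the objects $k(i)[j]$ in terms of the pair $(\mD, (1))$. They are exactly the objects with endomorphism algebra $K$ on which every natural transformation $\id \to (1)$ vanishes. Multiplication by a linear form is an example of such a transformation, and for one direction these examples are enough.

\begin{proposition}
  \label{prop:annihilated}
  Let $E \in \mD$ be an object with $\End_\mD(E) = K$ such that $x \colon E \to E(1)$ is zero for every $x \in V^\vee$. Then $E \iso k(i)[j]$ for some integers $i, j$.
\end{proposition}

\begin{proof}
  By (a) we may assume that $E$ is a maximal Cohen--Macaulay module. Choose a basis $x_1, \ldots, x_{n+1}, t$ of $V^\vee$ such that the monomial $t^d$ occurs in $f$. Then $R/(x_1, \ldots, x_{n+1}) = K[t]/(t^d)$, so the sequence $x_1, \ldots, x_{n+1}$ is regular on $R$ and on $E$.

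  The module $E/x_1 E$ is the cone of $x_1 \colon E(-1) \to E$, so in $\mD$ it is isomorphic to $E \oplus E(-1)[1]$. In particular, linear forms act on it by zero in $\mD$, and we can repeat the argument with $x_2, \ldots, x_{n+1}$ and finally with $t$. We find that $E$ is a direct summand of
  \[
    C = \mathrm{Cone}\bigl(t \colon \overline{E}(-1) \to \overline{E}\bigr), \qquad \text{where } \overline{E} = E/(x_1, \ldots, x_{n+1})E.
  \]

  The module $\overline{E}$ is a finite direct sum of twists of the modules $B_r = K[t]/(t^r)$ with $1 \leq r \leq d$. The module $B_d$ has a finite Koszul resolution over $R$, so it is zero in $\mD$. For $r < d$ the complex $[B_r(-1) \xrightarrow{t} B_r]$ is quasi-isomorphic to the sum $k \oplus k(-r)[1]$ of its cohomology modules. Indeed, it receives a map from $[B_r(-1) \xrightarrow{t} B_{r+1}] \iso k$ which is bijective on $H^0$. Thus $C$ is a finite direct sum of objects $k(i)[j]$.

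  It follows that $\id_E$ is a sum of endomorphisms each of which factors through some $k(i)[j]$. One of them is nonzero, hence invertible, so $E$ is a direct summand of a single $k(i)[j]$. That object is indecomposable because $\End_\mD(k) = K$.
\end{proof}

\begin{proposition}
  \label{prop:vanishing}
  Every natural transformation $\id \to (1)$ of functors on $\mD$ vanishes on $k$.
\end{proposition}

\begin{proof}
  For $d > 3$ this is immediate from Lemma~\ref{lem:comparison}, so let $d = 3$. Then $(1) \iso (-2)[2]$ by (c), and we must show that for a natural transformation $\eta \colon \id \to (-2)[2]$ the morphism $\theta = \eta_k$ is zero. By Lemma~\ref{lem:comparison},
  \[
    \Hom_\mD(M, N(-2)[2]) = \Ext^2_R(M, N(-2))
  \]
  whenever $M$ is $0$-regular and $N$ lies in degrees $\geq 0$. In particular, $\theta \in \Ext^2_R(k, k(-2))$.

  \emph{Step 1: $\theta$ lifts to every point of $X$.}
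  Let $[v] \in X(K)$ and let $W \subset V^\vee$ be the space of linear forms vanishing at $v$. Put $M = R/WR \iso K[t]$ and let $\pi \colon M \to k$ be the projection. Naturality of $\eta$ shows that
  \begin{equation}
    \label{eq:lift}
    \theta \circ \pi = \pi \circ \xi \quad \text{for some } \xi \in \Ext^2_R(M, M(-2)),
  \end{equation}
  namely for $\xi = \eta_M$. If $v$ is defined only over a finite extension $L/K$, apply naturality to the map $L[t] \to L \otimes_K k$, where $x \in V^\vee$ acts on $L[t]$ as $x(v)t$. Over the algebraic closure $\overline{K}$ this map becomes the direct sum of the projections $\pi$ for the conjugates of $v$. Thus $L[t]$ is $0$-regular, and a diagonal entry of the class $\eta_{L[t]} \otimes_K \overline{K}$ satisfies \eqref{eq:lift}. From now on we use only \eqref{eq:lift}, so we may assume $K = \overline{K}$.

  \emph{Step 2: a relation between syzygies.}
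  Put $Z_W = \ker(W \otimes R(-1) \to R)$, and define $Z_{V^\vee} \supset Z_W$ in the same way. These are the second syzygies of $M$ and of $k$. The modules $M(-2)$ and $k(-2)$ vanish in degree one, so there are no coboundaries and our classes are just homomorphisms
  \[
    \theta \colon Z_{V^\vee} \to k(-2), \qquad \xi \colon Z_W \to M(-2), \qquad \theta|_{Z_W} = \pi \circ \xi.
  \]
  The degree two part of $Z_{V^\vee}$ is spanned by the elements $x \wedge y = x \otimes y - y \otimes x$ with $x, y \in V^\vee$. We have to show that $\theta$ kills them.

  Write $f = \sum h_i w_i$ with $w_i \in W$ and $h_i \in S_2$. The differential of $f$ at $v$ is $df_v = \sum h_i(v) w_i$. The element $\tau = \sum w_i \otimes h_i$ lies in $Z_W$, and for $y \in W$ we have $y \tau = \sum h_i \cdot (w_i \wedge y)$. Apply $\xi$ to this identity. On $M$ the form $y$ acts as zero and $h_i$ acts as $h_i(v)t^2$, while $\xi(w_i \wedge y)$ is the constant $\theta(w_i \wedge y)$. Therefore
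  \begin{equation}
    \label{eq:tangent}
    \theta(df_v \wedge y) = 0 \quad \text{whenever } f(v) = y(v) = 0.
  \end{equation}

  \emph{Step 3: a hyperplane section.}
  Let $y \in V^\vee$ be general and let $H = \ker y \subset V$. By Bertini's theorem $X \cap \P(H)$ is a smooth cubic. Define $u \in V$ by $x(u) = \theta(x \wedge y)$ for all $x \in V^\vee$; note that $u \in H$. By \eqref{eq:tangent} the quadratic form $\partial_u(f|_H)$ vanishes on this cubic, so it is zero. If $u$ were nonzero, the cubic would be a cone with vertex $[u]$, hence singular. So $\theta(x \wedge y) = 0$ for all $x$ and general $y$, and thus $\theta = 0$.
\end{proof}

\section{Universal extensions and the coordinate ring}
\label{sec:ring}

For $j \geq 1$ put $T_j = R/R_{\geq j}$, so that $T_1 = k$. The projections $T_{j+1} \to T_j$ give exact triangles
\begin{equation}
  \label{eq:truncations}
  R_j \otimes k(-j) \xrightarrow{\ \iota_j\ } T_{j+1} \longrightarrow T_j \xrightarrow{\ \delta_j\ } R_j \otimes k(-j)[1],
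\end{equation}
where $R_j$ is regarded as a vector space. Let $\mu_j \colon R_j \otimes R_1 \to R_{j+1}$ be the multiplication. We denote a linear map and its tensor product with an identity morphism by the same letter.

\begin{lemma}
  \label{lem:universal}
  The components of $\delta_j$ with respect to a basis of $R_j$ form a basis of the space $\Hom_\mD(T_j, k(-j)[1])$. Moreover,
  \begin{equation}
    \label{eq:multiplication}
    \delta_{j+1} \circ \iota_j = \mu_j \circ \bigl(\id_{R_j} \otimes \delta_1(-j)\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  The sequence $0 \to R_{\geq j} \to R \to T_j \to 0$ gives an isomorphism
  \[
    R_j^\vee = \Hom_R(R_{\geq j}, k(-j)) \xrightarrow{\ \sim\ } \Ext^1_R(T_j, k(-j)), \qquad \lambda \mapsto \lambda \circ \delta_j.
  \]
  The module $T_j$ is $(j-1)$-regular and $d \geq 3$, so the first claim follows from Lemma~\ref{lem:comparison}.

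  Multiplication defines a homomorphism $R_j \otimes T_2(-j) \to T_{j+2}$. It restricts to $\mu_j$ on the submodules lying in degree $j+1$ and induces $\iota_j$ on the quotients. Comparing the connecting morphisms, we get \eqref{eq:multiplication}.
\end{proof}

\begin{theorem}[{= Theorem~\ref{thm:main intro}}]
  \label{thm:main}
  Let $X$ and $X'$ be smooth Fano hypersurfaces over $K$, each of degree at least $3$, and let $F \colon \mA_X \to \mA_{X'}$ be an exact equivalence with $F \circ \Phi_X \iso \Phi_{X'} \circ F$. Then the graded $K$-algebras $R$ and $R'$ are isomorphic. In other words, $X$ and $X'$ are projectively equivalent over $K$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:orlov} and Lemma~\ref{lem:rotation} we may regard $F$ as an exact equivalence $\mD \to \mD'$ commuting with $(1)$. Multiplication by a linear form in $R'_1$ is a natural transformation $\id \to (1)$ on $\mD'$. Transporting it to $\mD$ and applying Proposition~\ref{prop:vanishing}, we see that it vanishes on $F(k)$. By Proposition~\ref{prop:annihilated}, after composing $F$ with a twist and a shift we have $F(k) \iso k'$.

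  Fix identifications $F(k(-j)) = k'(-j)$ for $j \geq 0$. They are unique up to scalars, and $F$ commutes with $(1)$, so $F(\delta_1(-j)) = c_j \cdot F(\delta_1)(-j)$ for some $c_j \in K^\times$.

  Starting from $\rho_1 = \id$, we construct isomorphisms $\rho_j \colon F(T_j) \to T'_j$ and linear isomorphisms $g_j \colon R_j \to R'_j$ such that
  \begin{equation}
    \label{eq:induction}
    g_j \circ F(\delta_j) = \delta'_j \circ \rho_j, \qquad \rho_{j+1} \circ F(\iota_j) = \iota'_j \circ g_j.
  \end{equation}
  Suppose that $\rho_j$ is given. By Lemma~\ref{lem:universal} the components of $F(\delta_j)$ and those of $\delta'_j \circ \rho_j$ are two bases of the same vector space, and we let $g_j$ be the change of basis. The pair $(\rho_j, g_j)$ extends to an isomorphism from the image of the triangle \eqref{eq:truncations} to the analogous triangle for $R'$. This provides $\rho_{j+1}$.

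  By \eqref{eq:induction} we have $g_{j+1} \circ F(\delta_{j+1} \circ \iota_j) = \delta'_{j+1} \circ \iota'_j \circ g_j$ and $\delta'_1 = g_1 \circ F(\delta_1)$. Substituting \eqref{eq:multiplication} into both sides of the first equality gives
  \[
    \bigl(c_j \, g_{j+1} \circ \mu_j - \mu'_j \circ (g_j \otimes g_1)\bigr) \circ \bigl(\id_{R_j} \otimes F(\delta_1)(-j)\bigr) = 0.
  \]
  The components of $F(\delta_1)$ are linearly independent, so the first factor is zero:
  \[
    c_j \, g_{j+1}(rx) = g_j(r)\, g_1(x) \quad \text{for all } r \in R_j,\ x \in R_1.
  \]
  Rescaling $g_2, g_3, \ldots$ in turn removes the constants $c_j$. Since $R$ is generated by $R_1$, the maps $g_j$, together with $g_0 = \id_K$, then form an isomorphism of graded algebras $R \to R'$.
\end{proof}

For Fourier--Mukai equivalences over $\mathbb{C}$ the following consequence is proved in \cite{LZ1}; the dg-version of the case $d = n+1$ is in \cite{Pir}.

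\begin{corollary}
  \label{cor:coprime}
  Let $X, X' \subset \P^{n+1}_K$ be smooth Fano hypersurfaces of degree $d \geq 3$, with $d$ coprime to $n+2$. If $\mA_X$ and $\mA_{X'}$ are equivalent as triangulated categories, then $X \iso X'$.
\end{corollary}

\begin{proof}
  The Serre functor of $\mD$ is $(-a)[n]$ \cite[Sec.~5]{KMV}, and $(d) \iso [2]$. Since $a$ and $d$ are coprime, the twist $(1)$ is a shift of a power of the Serre functor, where the shift and the power depend only on $n$ and $d$. So every exact equivalence $\mD \to \mD'$ commutes with $(1)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
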